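\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\sump}{\sideset{}{'}\sum}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}

\title[Determination of an obstacle by data at a single point]
{Determination of an analytic planar obstacle
by heat or wave data at a single point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the heat equation outside a simply connected planar obstacle
under the Dirichlet boundary condition. Heat is released at one point,
and the temperature is recorded at that same point during an arbitrarily
short time interval. We prove that, for every obstacle with real-analytic
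boundary and almost every point, this one scalar function determines the
obstacle and the point up to an isometry, among all smooth simply
connected obstacles. The obstacle need not be convex, symmetric or
generic. The points which we exclude are described explicitly and lie in
countably many proper analytic subsets. The same uniqueness holds for the
Helmholtz equation, when the echo of one point source is recorded at the
source on an arbitrary interval of wave numbers.
\end{abstract}

\maketitle

\section{Introduction and main results}

We identify $\R^2$ with $\C$ and write $a\cdot b=\RE(a\ov b)$. By an
{\it obstacle} we mean the compact set $D$ bounded by a $C^\infty$ Jordan
curve $\Gamma$. We call $D$ {\it analytic} if $\Gamma$ is a regular
real-analytic curve. For $x_0\in\Omega:=\C\setminus D$, let
$u=u_{D,x_0}$ be the Dirichlet heat kernel with pole at $x_0$:
\[
\left\{\begin{array}{ll}
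\partial_tu=\Delta u&\mbox{in $(0,\infty)\times\Omega$},\\
u=0&\mbox{on $(0,\infty)\times\Gamma$},\\
u(0,\cdot)=\delta_{x_0}&\mbox{in $\Omega$}.
\end{array}\right.
\tag{1.1}
\]

\head{Inverse obstacle problem with one point.}
{\it Let $I\subset(0,\infty)$ be a non-empty open interval. Determine
$D$ and $x_0$ from $u_{D,x_0}(t,x_0)$, $t\in I$.}
\medskip

The data are unchanged when an isometry of the plane is applied to
$(D,x_0)$, so we can only expect uniqueness up to congruence of pairs. The
problem is formally determined: one function of one variable is given, and
one curve is unknown. It is the inverse backscattering problem with the
fewest possible sensors. Earlier work with coincident sources and
receivers can be arranged by the size of the set of sensors.
\begin{itemize}
\item
{\it An open set or a curve.} Li and Liu \cite{LL} determine a convex
obstacle and its boundary condition from multi-frequency data on an
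enclosing circle or sphere. See Li, Liu and Shi \cite{LLS} for far field
data. Liu \cite{Liu} determines a bounded domain from data on an open
subset. Ikehata \cite{Ik1,Ik2} extracts the distance to an obstacle, and
curvatures at a nearest point, from waves emitted and observed in small
balls.
\item
{\it Two directions.} Christiansen \cite{Ch} determines a strictly convex
analytic obstacle from generalized backscattering data in two directions,
by high frequency asymptotics. This is the closest result known to us.
\item
{\it One point.} Wyman and Xi \cite{WX} ask whether such data determine
the point when the manifold is known. If the shape is unknown too, then
uniqueness can fail: Buser, Conway, Doyle and Semmler \cite{BCDS}
construct non-congruent bounded polygonal domains with marked points at
which the heat kernels agree. For exterior domains, we know of no
uniqueness theorem that covers non-convex obstacles without symmetry.
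\end{itemize}

We solve the one-point problem for all analytic obstacles and almost all
points. To describe these points, we normalize the pair $(D,x_0)$. After a
rotation and a translation of the plane, there is a conformal map $\phi$
of $\{|w|>1\}$ onto $\Omega$ such that
\[
\phi(w)=\sum_{p\ge-1}a_pw^{-p},\quad a_{-1}=c>0,\quad a_0=0,\quad
x_0=\phi(r),\quad r>1.
\tag{1.2}
\]
For $n\ge-1$ we put
\[
X_n=x_0-\sum_{-1\le p<n}a_pr^{-p}=\sum_{p\ge n}a_pr^{-p},\qquad
Y_n=x_0-\sum_{-1\le p<n}a_pr^{p}.
\tag{1.3}
\]
We say that $x_0$ is {\it admissible} for $D$ if
\[
a_n\in\R X_n+\R Y_n\quad\mbox{for all $n\ge2$}.
\tag{1.4}
\]
A tilde marks the corresponding objects for a second pair
$(\wt D,\wt x_0)$.

\head{Theorem 1.}
{\it Let $D$ be an analytic obstacle, let $\wt D$ be any obstacle, and let
$x_0\notin D$, $\wt x_0\notin\wt D$. Suppose that
\[
u_{D,x_0}(t,x_0)=u_{\wt D,\wt x_0}(t,\wt x_0)\quad\mbox{for $t\in I$}.
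\tag{1.5}
\]
\begin{enumerate}
\item[(i)] Then $\wt D$ is analytic, $\wt r=r$, and $|\wt a_n|=|a_n|$ for
all $n$.
\item[(ii)] If $x_0$ is admissible for $D$, then some isometry of the
plane maps $D$ onto $\wt D$ and $x_0$ to $\wt x_0$.
\end{enumerate}}

Condition (1.4) is imposed only on the first pair, and it is not a
restriction on the obstacle:

\head{Theorem 2.}
{\it For every obstacle $D$, the points that are not admissible lie in a
countable union of proper real-analytic subsets of $\Omega$. Hence they
form a meagre set of measure zero. The union is finite if $\phi$ is a
Laurent polynomial, and it is empty if $\Gamma$ is a circle or an ellipse.}
\medskip

Next we turn to waves. For $k>0$, let $v=v_{D,x_0}(\cdot\,;k)$ be the
outgoing solution to
\[
\Delta v+k^2v=0\quad\mbox{in $\Omega$},\qquad
v=-\frac i4H_0^{(1)}(k|\cdot-x_0|)\quad\mbox{on $\Gamma$}.
\tag{1.6}
\]

\head{Theorem 3.}
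{\it Theorem 1 remains true if (1.5) is replaced by
\[
v_{D,x_0}(x_0;k)=v_{\wt D,\wt x_0}(\wt x_0;k)\quad\mbox{for $k\in I$}.
\]}

Thus one echo determines the whole of an analytic sound-soft obstacle,
including cavities that cannot be seen from the sensor.

Our proofs use low frequencies, and several ingredients are known. Data on
a short time interval are extended by analyticity in $t$, as for example
in Imanuvilov and Yamamoto \cite{IY}. For the logarithmic low frequency
structure of planar scattering, see Christiansen and Datchev \cite{CD},
and for the relations between the sheets of the logarithm, see
Christiansen and Hislop \cite{CH}. Exterior conformal maps have been
recovered from the full family of polarization tensors by Kang, Lee and
Lim \cite{KLL}, and with Faber polynomials by Choi, Kim and Lim
\cite{CKL}. Those tensors are not available from one point. Instead we use
the first frequency correction to the $l$-th multipole response. As
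$l\to\infty$, it agrees to all orders with a meromorphic function of $l$,
and the residues of this function yield the coefficients $a_n$. Treating
$l$ as a complex variable goes back to Regge \cite{Re}, although we use no
result of that theory.

Sections 2, 3 and 4 contain the proofs of Theorems 1, 2 and 3. In Section
5 we list what remains open.

\section{Proof of Theorem 1}

Each of the two pairs is placed in the position (1.2). We regard elements
of $H^{-1/2}(\Gamma)$ as distributions supported on $\Gamma$, and
$\la\cdot,\cdot\ra$ is the {\it bilinear} pairing of distributions and
functions. The symbol $O(l^{-\infty})$ means $O(l^{-N})$ for every $N$.
There are six steps. The first four apply to any smooth obstacle.

\head{First Step: separation of the logarithm.}

Fix $\mu_0$ with $e^{\mu_0/2}>\max\{c,\wt c\}$. Put $H_0=0$ and
$H_j=1+\frac12+\dots+\frac1j$. For $s,\mu\in\C$ define the kernels
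\begin{align*}
E_s(z,\zeta)&=\sum_{j\ge0}\frac{s^j|z-\zeta|^{2j}}{(j!)^2},\\
V_s(z,\zeta)&=\sum_{j\ge0}\frac{s^j|z-\zeta|^{2j}}{(j!)^2}
\bigl(\mu_0+2H_j-\log|z-\zeta|^2\bigr),
\end{align*}
and $L_{s,\mu}=V_s+\mu E_s$. The same letters denote the corresponding
operators $H^{-1/2}(\Gamma)\to H^{1/2}(\Gamma)$, which are entire in
$(s,\mu)$. Since $e^{\mu_0/2}$ exceeds the logarithmic capacity $c$ of
$\Gamma$, we have (\cite[Theorem 8.16]{Mc})
\[
\la\sigma,V_0\sigma\ra\ge C^{-1}\|\sigma\|^2_{H^{-1/2}(\Gamma)}
\quad\mbox{for real $\sigma$}.
\tag{2.1}
\]
The operator $L_{s,\mu}-V_0$ is compact. By the analytic Fredholm theorem,
the set $U\subset\C^2$ on which $L_{s,\mu}$ is invertible is the
complement of a proper analytic subset. On $U$ we define the holomorphic
function
\[
R(s,\mu)=\la L_{s,\mu}^{-1}f_{s,\mu},\,f_{s,\mu}\ra,\qquad
f_{s,\mu}=L_{s,\mu}(x_0,\cdot)|_\Gamma .
\]

For $s>0$ let $\mu(s)=-\log s-2\gamma-\mu_0$, where $\gamma$ is Euler's
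constant. The series for the Bessel function $K_0$ shows that
\[
L_{s,\mu(s)}(z,\zeta)=2K_0(2\sqrt s\,|z-\zeta|),
\]
which is $4\pi$ times the decaying fundamental solution of $4s-\Delta$.
Its single layer operator is coercive, so $(s,\mu(s))\in U$. The Laplace
transform of $u$ is the Dirichlet Green function of $4s-\Delta$. Writing
its regular part as a single layer potential, we find
\[
R(s,\mu(s))=4\pi\int_0^\infty e^{-4st}
\Bigl(\frac1{4\pi t}-u(t,x_0)\Bigr)dt,\qquad s>0.
\tag{2.2}
\]
By the spectral theorem, $u(t,x_0)$ is real-analytic in $t>0$. Therefore
(1.5) holds for all $t>0$, and
\[
R(s,\mu(s))=\wt R(s,\mu(s))\quad\mbox{for all $s>0$}.
\tag{2.3}
\]
The rest of the proof uses only (2.3).

\head{Lemma 2.1.}
{\it We have $R=\wt R$ on $U\cap\wt U$.}

\head{Proof.}
For $\mu\ge0$, the operator $L_{0,\mu}=V_0+\mu\la\cdot,1\ra1$ has an
inverse which is rational in $\mu$ and, by (2.1), uniformly bounded. For
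$|s|\le1$ we have
\[
\|L_{s,\mu}-L_{0,\mu}\|\le C(1+\mu)|s|,\qquad
\|f_{s,\mu}\|_{H^{1/2}(\Gamma)}\le C(1+\mu).
\]
Hence, for some $\varepsilon>0$, the function $R(\cdot,\mu)$ is
holomorphic and bounded by $C(1+\mu)^2$ on $|s|\le\varepsilon/(1+\mu)$.
The Neumann series shows that its Taylor coefficients $R_j(\mu)$ are
rational in $\mu$.

Suppose that $j$ is the first index with $R_j\ne\wt R_j$. Then (2.3) and
Cauchy's estimates give
\[
|(R_j-\wt R_j)(\mu(s))|\le C_j\,s\,(1+\mu(s))^{j+3}
\quad\mbox{for small $s>0$}.
\]
So the non-zero rational function $R_j-\wt R_j$ decays exponentially as
$\mu\to+\infty$, which is impossible. Thus $R=\wt R$ near $(0,1)$. The
lemma follows because $U\cap\wt U$ is connected. $\blacksquare$

\head{Second Step: two coefficients determined by the data.}

Let $l\ge2$ be an integer and let $\tau>0$. We restrict $R$ to the curve
\[
\mu=\frac{(l!)^2}{\tau(-s)^l}.
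\tag{2.4}
\]
For $m\ge0$ put
\[
e_m(z)=z^m\sum_{j\ge0}\frac{m!\,s^j|z|^{2j}}{j!\,(m+j)!},\qquad
e_{-m}(z)=\ov z^{\,m}\sum_{j\ge0}\frac{m!\,s^j|z|^{2j}}{j!\,(m+j)!}.
\]
Since $E_s(z,\zeta)=I_0(2\sqrt s\,|z-\zeta|)$, the addition theorem for
Bessel functions gives, on (2.4),
\[
\mu E_s(z,\zeta)=\sum_{m\in\Z}Q_m\,e_m(z)e_{-m}(\zeta),\qquad
Q_m=\frac{(l!)^2(-s)^{|m|-l}}{\tau\,(|m|!)^2}.
\]
For $\sigma\in H^{-1/2}(\Gamma)$ and $h=(h_m)_{|m|\le l}\in\C^{2l+1}$, we
write $\nu=\delta_{x_0}-\sigma$ and define
\begin{align*}
J_s(\sigma,h)={}&\la\sigma,V_s\sigma\ra-2\la\sigma,V_s(x_0,\cdot)\ra
+\sum_{|m|>l}Q_m\la\nu,e_m\ra\la\nu,e_{-m}\ra\\
&+\sum_{|m|\le l}\bigl(2h_m\la\nu,e_m\ra-Q_m^{-1}h_mh_{-m}\bigr).
\end{align*}
This is a quadratic polynomial in $(\sigma,h)$, and it is holomorphic in
$s$, including at $s=0$. For $s\ne0$, its critical point in $h$ is given
by $h_{-m}=Q_m\la\nu,e_m\ra$. Substituting this and using
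$E_s(x_0,x_0)=1$, we are left with
\[
\mu-2\la\sigma,f_{s,\mu}\ra+\la\sigma,L_{s,\mu}\sigma\ra .
\tag{2.5}
\]

At $s=0$ we identify $h$ with the harmonic polynomial
$h_0+\sum_{m=1}^l(h_mz^m+h_{-m}\ov z^{\,m})$. Then
\[
J_0=\la\sigma,V_0\sigma\ra-2\la\sigma,V_0(x_0,\cdot)\ra+2\la\nu,h\ra
-2\tau h_lh_{-l}.
\]
Eliminating $\sigma$ leaves the quadratic part
$-\la V_0^{-1}h,h\ra-2\tau h_lh_{-l}$, which is negative definite on real
harmonic polynomials. So the Hessian of $J_0$ is invertible, and the same
holds for $J_s$ when $|s|$ is small. It follows from (2.5) that the points
of (2.4) with small $s\ne0$ lie in $U$, and that the critical value of
$J_s$ is $\mu-R(s,\mu)$. The critical value is holomorphic at $s=0$. Thus,
on (2.4),
\[
\mu-R(s,\mu)=g_0(l,\tau)+g_1(l,\tau)\,s+O(s^2),
\]
and Lemma 2.1 implies
\[
g_0=\wt g_0,\qquad g_1=\wt g_1\qquad
\mbox{for all $l\ge2$ and $\tau>0$}.
\tag{2.6}
\]

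From now on $(\sigma,h)$ is the critical point of $J_0$. By uniqueness,
$\sigma$ and the polynomial $h$ are real. With
$\sigma_*=V_0^{-1}(V_0(x_0,\cdot)|_\Gamma)$, the equations for the
critical point read
\[
\sigma=\sigma_*+V_0^{-1}h,\qquad
\la\nu,z^m\ra=0\ \ (0\le m<l),\qquad
\la\nu,z^l\ra=\tau\ov{h_l}.
\tag{2.7}
\]
The critical value of $J_0$ is half of its linear part, so
\[
g_0=\la\delta_{x_0}-\sigma_*,h\ra-\la\sigma_*,V_0(x_0,\cdot)\ra .
\tag{2.8}
\]
Moreover $g_1=\partial_sJ_s(\sigma,h)|_{s=0}$, that is,
\[
\begin{split}
g_1={}&\la\sigma,V'\sigma\ra-2\la\sigma,V'(x_0,\cdot)\ra+2\la\nu,T\ra\\
&+\frac{2\tau}{l^2}|h_{l-1}|^2
-\frac{2}{\tau(l+1)^2}|\la\nu,z^{l+1}\ra|^2 .
\end{split}
\tag{2.9}
\]
Here $V'(z,\zeta)=|z-\zeta|^2(\mu_0+2-\log|z-\zeta|^2)$ and
$T=\sum h_m\partial_se_m|_{s=0}$. We have
$\partial_se_m|_{s=0}=\ov z\,z^{m+1}/(m+1)$ for $m\ge0$. Hence, if
$h=2\RE F$ for a polynomial $F(z)$, then
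\[
T=2\RE(\ov zP),\qquad P'=F,
\tag{2.10}
\]
with $P(0)=0$. Since $\nu$ annihilates $z$ and $\ov z$, we may use
{\it any} primitive $P$ in (2.9).

\head{Third Step: the critical point for large $l$.}

We recall the Faber polynomials $F_m$, $m\ge1$, and the Grunsky
coefficients $b_{mn}$ (\cite[Chapter 4]{Du}). They satisfy
\begin{gather*}
F_m(\phi(w))=w^m+\sum_{n\ge1}b_{mn}w^{-n},\\
\log\frac{\phi(w)-\phi(w')}{c(w-w')}
=-\sum_{m,n\ge1}\frac{b_{mn}}m\,w^{-m}w'^{-n}.
\end{gather*}
By the Kellogg--Warschawski theorem (\cite[Chapter 3]{Po}), $\phi$ extends
to a $C^\infty$ diffeomorphism of $\{|w|\ge1\}$ onto $\ov\Omega$. The
logarithm above is therefore smooth on $|w|=|w'|=1$, and
\[
a_p=O(p^{-\infty}),\qquad b_{mn}=O((m+n)^{-\infty}).
\tag{2.11}
\]
Because $a_0=0$, we also have
\[
\deg\bigl(F_m-(z/c)^m\bigr)\le m-2 .
\tag{2.12}
\]

For $m\in\Z$ let $\omega_m$ be the image under $\phi$ of the measure
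$w^md\theta/2\pi$ on the circle $w=e^{i\theta}$. Fix $m\ge1$, and consider
the function equal to $F_m$ on $D$ and to $F_m-w^m+\ov w^{\,-m}$ at
$\phi(w)\in\Omega$. It is continuous, it tends to zero at infinity, and
its Laplacian is $-4\pi m\,\omega_m$. So it is the potential of
$m\omega_m$ with kernel $V_0$. Evaluating it on $\Gamma$ and at $x_0$, we
obtain
\[
V_0^{-1}F_m=m\,\omega_m,\qquad
\la\delta_{x_0}-\sigma_*,F_m\ra=r^m-r^{-m}.
\tag{2.13}
\]
Also $V_0\omega_0=\mu_0-2\log c>0$ on $\Gamma$, and
$\la\omega_0,F_m\ra=0$.

We write $h=\eta_0+2\RE\sum_{m=1}^l\eta_mF_m$, and put $\eta_m=0$ for
$m>l$. By (2.7) and (2.13),
\[
\sigma=\sigma_*+\frac{\eta_0}{\mu_0-2\log c}\,\omega_0
+2\RE\sum_{m=1}^lm\eta_m\omega_m .
\tag{2.14}
\]
The condition $\la\nu,1\ra=0$ shows that $\eta_0$ does not depend on $l$
or $\tau$. For every $m\ge1$,
\[
\la\nu,F_m\ra=r^m-r^{-m}-m\ov{\eta_m}-\sum_{n=1}^lnb_{mn}\eta_n .
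\tag{2.15}
\]
By (2.7), the left-hand side is $0$ for $m<l$, and it is
$\tau c^{-2l}\ov{\eta_l}$ for $m=l$. We set
\[
\xi=\frac l{l+\tau c^{-2l}}\in(0,1),\qquad
\beta_m=r^m\ \ (1\le m<l),\qquad\beta_l=\xi r^l .
\]

\head{Lemma 2.2.}
{\it As $l\to\infty$, we have $\eta_m=\beta_m/m+O(r^ll^{-\infty})$,
uniformly in $1\le m\le l$ and $\tau>0$.}

\head{Proof.}
By (2.15), the numbers $d_m=\eta_m-\beta_m/m$ satisfy
\[
(m+\tau c^{-2l}\delta_{ml})\ov{d_m}+\sum_{n=1}^lnb_{mn}d_n
=\rho_m:=-r^{-m}-\sum_{n=1}^lb_{mn}\beta_n .
\]
By (2.11), $|\rho_m|\le1+C_N\sum_{n\le l}n^{-N}r^n$ for every $N$. Hence
$\rho_m=O(r^ll^{-\infty})$ uniformly. We multiply the equation by $d_m$,
sum over $m$, and take real parts. With
$\sigma_d=2\RE\sum md_m\omega_m$, this gives
\[
\tfrac12\la\sigma_d,V_0\sigma_d\ra+\tau c^{-2l}|d_l|^2
=\RE\sum_m\rho_md_m .
\]
By (2.1), the left-hand side is at least $C^{-1}\sum m|d_m|^2$. Thus
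$\sum|d_m|^2\le C\sum|\rho_m|^2$. $\blacksquare$
\medskip

Inserting Lemma 2.2 and (2.13) into (2.8), we get, uniformly in $\tau$,
\[
g_0=2\sum_{m=1}^{l-1}\frac{r^{2m}}m+2\xi\frac{r^{2l}}l
+O(r^{2l}l^{-\infty})
=\frac{2r^{2l}}l\Bigl(\frac1{r^2-1}+\xi+o(1)\Bigr).
\]
So (2.6) implies first $\wt r=r$, and then $\wt\xi-\xi\to0$. For
$\tau=lc^{2l}$ we have $\xi=\frac12$ and
$\wt\xi=(1+(c/\wt c)^{2l})^{-1}$. Consequently
\[
\wt r=r,\qquad\wt c=c .
\tag{2.16}
\]

\head{Fourth Step: asymptotics of $g_1$.}

We now fix $\xi\in(0,1)$ and take $\tau=lc^{2l}(1-\xi)/\xi$. By (2.16),
this is the same choice for both pairs. We write $\equiv$ for equality
modulo $O(r^{2l}l^{-\infty})$. The indices $p,q$ run over the integers
$\ge-1$, and {\it a fraction with zero denominator is read as $0$}.

\head{Lemma 2.3.}
{\it We have
\[
g_1\equiv r^{2l}\bigl(2A_l\,\xi^2+4B_l\,\xi+\Theta_l\bigr)+Z_l(\xi),
\]
where $\Theta_l$ does not depend on $\xi$, the term $Z_l(\xi)$ depends
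only on $l,\xi,r,c$, and}
\begin{gather*}
A_l=\sum_p|a_p|^2\Bigl(\frac1{l-p}-\frac1{l+p}\Bigr),\tag{2.17}\\
B_l=\frac{|x_0|^2}l-\sum_p\frac{r^{-p}\,a_p\cdot Y_p}{l-p}
-\sum_q\frac{r^{q}\,a_q\cdot X_{q+1}}{l+q}.\tag{2.18}
\end{gather*}

\head{Proof.}
We treat the terms of (2.9) in turn. A prime on a sum restricts $m$ and
$n$ to the interval $[l/2,l]$.

\smallskip
(a) {\it The last two terms.} By (2.12) and (2.7),
\[
h_{l-1}=c^{1-l}\eta_{l-1},\qquad
\la\nu,z^{l+1}\ra=c^{l+1}\la\nu,F_{l+1}\ra .
\]
By (2.15), (2.11) and Lemma 2.2,
$\la\nu,F_{l+1}\ra=r^{l+1}+O(r^ll^{-\infty})$. So the second line of (2.9)
is $\equiv Z_l(\xi)$, where
\[
Z_l(\xi)=\frac{2c^2}l\left(\frac{1-\xi}\xi\,\frac{r^{2l-2}}{(l-1)^2}
-\frac\xi{1-\xi}\,\frac{r^{2l+2}}{(l+1)^2}\right).
\]

\smallskip
(b) {\it The terms with $V'$.} By (2.14) and Lemma 2.2,
\[
\sigma=\sump_m\beta_m(\omega_m+\omega_{-m})+O(r^ll^{-\infty})
\quad\mbox{in $L^2(\Gamma)$}.
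\tag{2.19}
\]
In particular $\|\sigma\|_{L^2(\Gamma)}=O(r^l)$, and so
$\la\sigma,V'(x_0,\cdot)\ra\equiv0$.

On $|w|=|w'|=1$, the kernel $V'(\phi(w),\phi(w'))$ differs by a smooth
function from $-|\phi(w)-\phi(w')|^2\log|w-w'|^2$, which equals
\[
\sum_{p,q}a_p\ov{a_q}\,(w^{-p}-w'^{-p})(w^q-w'^q)
\sum_{j\ne0}\frac{(w/w')^j}{|j|}.
\]
Integrating the latter against $w'^md\theta'/2\pi$ gives
\[
\sum_{p,q}a_p\ov{a_q}\Bigl(\frac1m-\frac1{|m+q|}-\frac1{|m-p|}
+\frac1{|m-p+q|}\Bigr)w^{m-p+q}.
\]
Let $l/2\le m,n\le l$. The smooth part of the kernel contributes
$O(l^{-\infty})$ to $\la\omega_{\pm n},V'\omega_m\ra$. By (2.11), so do
all the terms with $\max\{p,q\}\ge l/4$. Hence
$\la\omega_n,V'\omega_m\ra=O(l^{-\infty})$, and in
$\la\omega_{-n},V'\omega_m\ra$ we may drop the absolute values. Since $V'$
is bounded on $L^2(\Gamma)$, (2.19) yields
\[
\la\sigma,V'\sigma\ra\equiv2\sump_{m,n}\beta_m\beta_n
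\sum_{m-p=n-q}(a_p\cdot a_q)
\Bigl(\frac1m+\frac1n-\frac1{m+q}-\frac1{m-p}\Bigr).
\tag{2.20}
\]

\smallskip
(c) {\it The term with $T$.} There is a primitive $P_m$ of $F_m$ such
that
\[
P_m(\phi(w))=m\sum_pa_p\Bigl(\frac1m-\frac1{m-p}\Bigr)w^{m-p}
+O(m^{-\infty})
\tag{2.21}
\]
uniformly on the unit circle and on $[1,r]$. Indeed, the derivative of the
left-hand side is $(w^m+\sum_nb_{mn}w^{-n})\phi'(w)$, and that of the main
term is $w^m\phi'(w)+ma_mw^{-1}$. These differ by $O(m^{-\infty})$. We
choose the constant of integration so that the error vanishes at $w=1$,
and then integrate. By (2.21), $|P_m|\le C$ on $\Gamma$ and
$|P_m(x_0)|\le Cr^m$.

In accordance with (2.10), we take
\[
T=\eta_0|z|^2+2\RE\Bigl(\ov z\sum_{m=1}^l\eta_mP_m\Bigr).
\]
By Lemma 2.2, $T$ equals $2\RE(\ov z\sum_m'\beta_mP_m/m)$ with an error
$O(r^ll^{-\infty})$ on $\Gamma$ and an error $O(r^{2l}l^{-\infty})$ at
$x_0$. Therefore
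\[
T(x_0)\equiv2\sump_m\beta_mr^m\sum_pr^{-p}(a_p\cdot x_0)
\Bigl(\frac1m-\frac1{m-p}\Bigr).
\tag{2.22}
\]
On $\Gamma$ we have $\ov z=\sum_q\ov{a_q}w^q$. From (2.19) and (2.21) we
obtain, as in (b),
\[
\begin{split}
\la\sigma,T\ra&\equiv2\sump_{m,n}\beta_m\beta_n\sum_{m-p=n-q}
(a_p\cdot a_q)\Bigl(\frac1m-\frac1{m-p}\Bigr)\\
&=\sump_{m,n}\beta_m\beta_n\sum_{m-p=n-q}(a_p\cdot a_q)
\Bigl(\frac1m+\frac1n-\frac2{m-p}\Bigr).
\end{split}
\tag{2.23}
\]
In the last line we symmetrized in $(m,p)$ and $(n,q)$.

\smallskip
(d) {\it The sum.} Since $\la\nu,T\ra=T(x_0)-\la\sigma,T\ra$, we conclude
from (a), (2.20), (2.22) and (2.23) that
\begin{align*}
g_1-Z_l(\xi)\equiv{}&2\sump_{m,n}\beta_m\beta_n\sum_{m-p=n-q}
(a_p\cdot a_q)\Bigl(\frac1{m-p}-\frac1{m+q}\Bigr)\\
&+4\sump_m\beta_mr^m\sum_pr^{-p}(a_p\cdot x_0)
\Bigl(\frac1m-\frac1{m-p}\Bigr).
\end{align*}
The right-hand side depends on $\xi$ only through $\beta_l=\xi r^l$. The
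coefficient of $\xi^2$ comes from $m=n=l$ and equals $2r^{2l}A_l$.

In the double sum, the summand is symmetric in $(m,p)$ and $(n,q)$. Its
contribution to the coefficient of $\xi$ is thus twice that of the terms
with $m=l$ and $n=l-p+q<l$. Removing the restriction $n\ge l/2$ adds only
negligible terms, by (2.11). Using $\sum_pa_pr^{-p}=x_0$, we see that the
coefficient of $\xi$ is $\equiv4r^{2l}$ times
\[
\frac{|x_0|^2}l-\sum_p\frac{r^{-p}\,a_p\cdot x_0}{l-p}
+\sum_{q<p}r^{q-p}(a_p\cdot a_q)\Bigl(\frac1{l-p}-\frac1{l+q}\Bigr).
\]
By (1.3), this expression is $B_l$. $\blacksquare$
\medskip

We apply Lemma 2.3 to both pairs, for three different values of $\xi$. By
(2.6) and (2.16), it follows that
\[
A_l-\wt A_l=O(l^{-\infty}),\qquad B_l-\wt B_l=O(l^{-\infty}).
\tag{2.24}
\]

\head{Fifth Step: recovery of the residues.}

\head{Lemma 2.4.}
{\it Let $(\alpha_n)_{n\in\Z}$ be rapidly decreasing, and suppose that
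$\sum_n\alpha_n/(l-n)=O(l^{-\infty})$ as the integer $l$ tends to
$+\infty$. Then $\sum_nn^j\alpha_n=0$ for all $j\ge0$. If moreover
$\alpha_n$ decreases exponentially, then $\alpha_n=0$ for all $n$.}

\head{Proof.}
For $n\ne l$ we have
\[
\frac1{l-n}=\sum_{j=0}^{N-1}\frac{n^j}{l^{j+1}}+\frac{n^N}{l^N(l-n)},
\qquad\frac1{|l-n|}\le\frac{1+|n|}l .
\]
Also $\alpha_l=O(l^{-\infty})$. So the given sum has the asymptotic
expansion $\sum_jl^{-j-1}\sum_nn^j\alpha_n$, and all the moments vanish.
In the exponentially decreasing case, $\sum_n\alpha_ne^{in\theta}$ is an
analytic function with a zero of infinite order at $\theta=0$. Hence it
vanishes identically. $\blacksquare$
\medskip

Since $\wt c=c$, the difference $A_l-\wt A_l$ has the form in Lemma 2.4,
with $\alpha_0=0$ and $\alpha_n=-\alpha_{-n}=|a_n|^2-|\wt a_n|^2$ for
$n\ge1$. Therefore
\[
\sum_{n\ge1}n^j|\wt a_n|^2=\sum_{n\ge1}n^j|a_n|^2
\quad\mbox{for all odd $j\ge1$}.
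\]
We now use the analyticity of $\Gamma$. By reflection, $\phi$ extends
holomorphically across $|w|=1$, so $a_n$ decreases exponentially. Summing
series with non-negative terms, we get for small $\varepsilon>0$
\[
\sum_{n\ge1}\sinh(\varepsilon n)|\wt a_n|^2
=\sum_{n\ge1}\sinh(\varepsilon n)|a_n|^2<\infty .
\]
Hence $\wt a_n$ decreases exponentially too. Since $\wt\phi'\ne0$ on
$|w|=1$, the obstacle $\wt D$ is analytic. The second part of Lemma 2.4
gives
\[
|\wt a_n|=|a_n|\quad\mbox{for all $n$}.
\tag{2.25}
\]
This proves (i).

By (1.3), the sequences $r^{-p}Y_p$ and $r^qX_{q+1}$ are bounded. So the
numerators in (2.18) decrease exponentially for both pairs, and Lemma 2.4
applies to $B_l-\wt B_l$. We call a quantity {\it common} if it has the
same value for the two pairs. Comparing the coefficients of $1/l$ (recall
that $a_0=0$) and of $1/(l\mp n)$, we find that
\[
|x_0|,\qquad a_n\cdot Y_n,\qquad a_n\cdot X_{n+1}\qquad(n\ge2)
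\tag{2.26}
\]
are common. The coefficients of $1/(l-1)$ and $1/(l+1)$ show that the
following are common as well:
\[
\begin{split}
a_1\cdot Y_1+c\cdot X_0&=(a_1+c)\cdot x_0-r^{-1}a_1\cdot c-rc^2,\\
c\cdot Y_{-1}+a_1\cdot X_2&=(a_1+c)\cdot x_0-r\,a_1\cdot c-r^{-1}|a_1|^2 .
\end{split}
\tag{2.27}
\]

\head{Sixth Step: reconstruction of $\phi$.}

We first determine $x_0$ and $a_1$. Since $r\ne r^{-1}$, it follows from
(2.16), (2.25) and (2.27) that $a_1\cdot c$ and $(a_1+c)\cdot x_0$ are
common. Next, $X_n=X_{n+1}+r^{-n}a_n$ and $X_n\to0$. Hence
\[
|X_2|^2=\sum_{n\ge2}\bigl(2r^{-n}a_n\cdot X_{n+1}+r^{-2n}|a_n|^2\bigr),
\]
and this is common by (2.25) and (2.26). As $X_2=x_0-rc-r^{-1}a_1$, we
deduce that $(rc+r^{-1}a_1)\cdot x_0$ is common. Using $r\ne r^{-1}$ once
more, we see that $c\cdot x_0$ and $a_1\cdot x_0$ are common.

So the triples $(c,a_1,x_0)$ and $(c,\wt a_1,\wt x_0)$ have the same Gram
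matrix. They therefore differ by an orthogonal map fixing $c>0$, which is
the identity or complex conjugation. Reflecting the second pair in the
real axis preserves the normalization (1.2) and the quantities in (2.25)
and (2.26). We may thus assume that $\wt x_0=x_0$ and $\wt a_1=a_1$.

Let $n\ge2$, and suppose that $\wt a_p=a_p$ for all $p<n$. Then
$\wt X_n=X_n$ and $\wt Y_n=Y_n$ by (1.3). The numbers $a_n\cdot Y_n$ and
\[
a_n\cdot X_n=a_n\cdot X_{n+1}+r^{-n}|a_n|^2
\]
are common. Hence $\wt a_n-a_n$ is orthogonal to $X_n$ and $Y_n$. By
(1.4), it is orthogonal to $a_n$, so that
\[
|\wt a_n|^2=|a_n|^2+|\wt a_n-a_n|^2 .
\]
Now (2.25) gives $\wt a_n=a_n$. By induction $\wt\phi=\phi$, which proves
(ii). $\blacksquare$

\section{Proof of Theorem 2}

We fix a position of $D$ and a conformal map
$\phi(w)=\sum_{p\ge-1}a_pw^{-p}$ onto $\Omega$ with $a_{-1}=c>0$ and
$a_0=0$. Let $x_0=\phi(w)$ with $w=re^{i\theta}$. The map normalized for
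this point as in (1.2) is $e^{-i\theta}\phi(e^{i\theta}\,\cdot)$. Its
coefficients are $e^{-i(p+1)\theta}a_p$, so (1.3) becomes
\[
X_n=e^{-i\theta}\sum_{p\ge n}a_pw^{-p},\qquad
Y_n=e^{-i\theta}\Bigl(\phi(w)-\sum_{-1\le p<n}a_p\ov w^{\,p}\Bigr).
\]
The function $W_n(w)=\IM(X_n\ov{Y_n})$ is real-analytic on $|w|>1$.
Condition (1.4) holds for the index $n$ if $a_n=0$ or $W_n(w)\ne0$. So it
is enough to show that $W_n\not\equiv0$ whenever $n\ge2$ and $a_n\ne0$.

As $w\to\infty$,
\[
W_n(w)=\IM\Bigl[\bigl(a_nw^{-n}+O(r^{-n-1})\bigr)
\Bigl(c\ov w-\sum_{1\le p<n}\ov{a_p}w^p+O(r^{-1})\Bigr)\Bigr].
\]
Suppose first that $a_d\ne0$ for some $d$ with $2\le d<n$, and take the
largest such $d$. Then
\[
W_n=-r^{d-n}\IM\bigl(a_n\ov{a_d}e^{i(d-n)\theta}\bigr)+O(r^{d-n-1}).
\]
If there is no such $d$, then
\[
W_n=r^{1-n}\IM\bigl(ca_ne^{-i(n+1)\theta}
-\ov{a_1}a_ne^{-i(n-1)\theta}\bigr)+O(r^{-n}).
\]
In both cases the leading coefficient is a non-zero trigonometric
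polynomial. Thus $W_n\not\equiv0$.

The non-admissible points therefore lie in the union of the proper
analytic sets $\phi(\{W_n=0\})$, taken over those $n\ge2$ with
$a_n\ne0$. There are finitely many such $n$ if $\phi$ is a Laurent
polynomial, and none if $\Gamma$ is a circle or an ellipse. $\blacksquare$

\section{Proof of Theorem 3}

For $\IM k>0$, let $v$ be the $H^1(\Omega)$ solution to (1.6). The
function $k\mapsto v(x_0;k)$ is holomorphic in the upper half-plane. By
the limiting absorption principle (\cite{Wi}), it extends continuously to
$k>0$, and its boundary values are given by the outgoing solutions.

The difference of these functions for the two pairs vanishes on $I$. By
the Schwarz reflection principle, it vanishes for all $\IM k>0$. For
$k=2i\sqrt s$ with $s>0$, we have
\[
\frac i4H_0^{(1)}(k|z|)=\frac1{2\pi}K_0(2\sqrt s\,|z|),\qquad
\mbox{so that}\qquad-4\pi v(x_0;k)=R(s,\mu(s)).
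\]
Hence (2.3) holds, and the argument of Section 2 applies. $\blacksquare$

\section{Concluding remarks}

\head{5.1.}
The proof gives a reconstruction procedure. One reads off $r$ and $c$ from
$g_0$, the moduli $|a_n|$ from $A_l$, and two further real linear
equations for each $a_n$ from $B_l$. We give no stability estimate. The
procedure involves analytic continuation and a moment problem, so we
expect any such estimate to be very weak.

\head{5.2.}
The following cases are not settled here.
\begin{enumerate}
\item
{\it Non-admissible points.} We do not know whether uniqueness can fail at
such a point. The Sixth Step shows that the first coefficient at which two
normalized pairs differ must have an index $n$ violating (1.4).
\item
{\it Smooth obstacles that are not analytic.} Lemma 2.4 still determines
all the moments of the residues in (2.17) and (2.18), but these moments
need not determine the residues.
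\item
{\it Other settings.} We have not treated obstacles with several
components, other boundary conditions, or higher dimensions. In odd
dimensions the fundamental solution contains no logarithm of the
frequency, and Lemma 2.1 has no direct counterpart.
\end{enumerate}

\end{document}
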